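\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\op}{\operatorname}
\newcommand{\con}{\overline}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The dimension of Landau levels by induction on the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a strong magnetic field of constant intensity on a compact symplectic
manifold, a theorem of Charles expresses the dimension of each Landau level as
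a Riemann-Roch number. We give a short proof, which uses only the min-max
principle and the index formula for the spin-c Dirac operator. It produces the
spectral gaps together with the dimensions, and it extends to variable
non-degenerate fields.
\end{abstract}

\section{Introduction}

The energy of a charged particle moving in a plane under a uniform magnetic
field takes equally spaced values, and the corresponding eigenspaces are the
Landau levels. On a compact symplectic manifold, the Hamiltonian is the Bochner
Laplacian of a high power $L^k$ of a prequantum bundle. Each energy then
spreads into a cluster of finitely many eigenvalues, and one may ask how many.

Charles answered this question in \cite[Theorem 1.1]{Ch1}: the $m$-th cluster
is counted by the Riemann-Roch number of $L^k$ twisted by the $m$-th symmetric
power of the complex tangent bundle. His proof constructs a symbolic calculus
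for a class of Schwartz kernels, and relies on a second paper \cite{Ch2} to show
that the spectral projectors lie in this class.

The purpose of this paper is to prove the same theorem without studying any
projector or kernel. There are three steps.
\begin{enumerate}
\item Up to a negligible term, the square of the Dirac operator is a direct sum
  of twisted Bochner Laplacians, the summand of degree $q$ being shifted up by
  $q$ levels.
\item The even and odd parts of this square have the same non-zero spectrum. So
  the eigenvalue count at a given energy is determined by the index and by
  twisted counts at lower energies.
\item The Riemann-Roch numbers of the symmetric powers obey the same recursion.
\end{enumerate}

The closest earlier argument is the treatment of the lowest level by Ma and
Marinescu \cite{MaMa02}, from which our analytic tools are taken; see
Section~\ref{sec:comparison}. The paper \cite{Ch1} also studies Toeplitz
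algebras, ladder operators and projectors defined by a kernel expansion. Those
results are neither used nor reproved here.

\subsection{Magnetic Laplacian}

\subsubsection*{Geometric data}

Let $(M^{2n},\om)$ be a closed symplectic manifold, $j$ a compatible almost
complex structure and $g$ the metric such that $\om(X,Y)=g(jX,Y)$. Let $L$ be a
Hermitian line bundle with a unitary connection of curvature $\frac1i\om$. By an
\emph{auxiliary bundle} we mean a Hermitian vector bundle $A\to M$ with a
connection. For an integer $k\geqslant1$, set
\[
\Delta_k^A=\tfrac12\nabla^*\nabla:\Ci(M,L^k\otimes A)\to\Ci(M,L^k\otimes A),
\]
adjoints being taken with respect to the volume form $\om^n/n!$. For
$m\in\N=\{0,1,\dots\}$, the Landau level $\Hilb_{m,k}(A)$ is the sum of the
eigenspaces of $k^{-1}\Delta_k^A$ with eigenvalue in $I_m$, where
\[
I_0=[0,\tfrac n2+\tfrac12],\qquad
I_m=[\tfrac n2+m-\tfrac12,\tfrac n2+m+\tfrac12[\quad(m\geqslant1).
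\]
We write $G=(T^{0,1}M)^*$, so that $\Sym^mG$ is the bundle $\mathcal D_m(TM)$ of
\cite{Ch1}. For a complex vector bundle $F$, put
\[
\RR_k(F)=\int_M\exp\Bigl(\frac{k\om}{2\pi}\Bigr)\op{ch}(F)\op{Todd}(M,j).
\]

\subsubsection*{Earlier results}

The leading term of $\dim\Hilb_{m,k}$ follows from Demailly's Weyl law
\cite{De}. The first cluster was isolated by Guillemin-Uribe \cite{GuUr} and
counted by Borthwick-Uribe \cite{BoUr}; both results have a direct proof in
\cite{MaMa02}. The higher clusters were found by Faure-Tsujii \cite{FaTs}, and
more general fields are treated in \cite{Ko} and \cite{Ch2}. Exact computations
are available for surfaces of constant curvature \cite{IeLi}, \cite{Te}, and for
abelian varieties and projective spaces \cite{CCT}. For general $M$ and $m$, the
only proof of the dimension formula known to us is that of \cite{Ch1},
\cite{Ch2}.

\subsection{Main results}

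\subsubsection*{Dimension}

\begin{theo}[Charles]\label{theo:dim}
Let $A$ be an auxiliary bundle and $m\in\N$. For all large $k$,
\[
\dim\Hilb_{m,k}(A)=\RR_k(A\otimes\Sym^mG).
\]
\end{theo}

Theorem 1.1 of \cite{Ch1} is the case $A=\C$. We need all auxiliary bundles even
for that case, because the bundle changes at each step of the induction.

\subsubsection*{Counting function}

If $P$ is a formally self-adjoint elliptic operator bounded from below, let
$N(P,\la)$ be the number of its eigenvalues in $]-\infty,\la[$, counted with
multiplicity. Define
\[
N_k(A,\la)=N\bigl(k^{-1}\Delta_k^A-\tfrac n2,\la\bigr),\qquad
\nu_k(A,\la)=\sum_{p\in\N,\ p<\la}\RR_k(A\otimes\Sym^pG).
\]
The statement which we prove by induction is the following.

\begin{theo}\label{theo:count}
Let $A$ be an auxiliary bundle and $\la\in\R\setminus\Z$. Then
$N_k(A,\la)=\nu_k(A,\la)$ for all large $k$.
\end{theo}

Since $\nu_k(A,\cdot)$ is constant between consecutive integers, this contains
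the existence of the spectral gaps, which we do not assume.

\subsubsection*{Outline of the paper}

Section~\ref{sec:dirac} derives an approximate recursion for $N_k$ from the
Dirac operator. Section~\ref{sec:induction} solves it, which proves Theorems
\ref{theo:dim} and \ref{theo:count}. Section~\ref{sec:variable} is a complement:
it shows that the same argument gives the more general counting theorem of
\cite{Ch2}.

\section{The Dirac operator}\label{sec:dirac}

We first describe a class of perturbations which are negligible for counting
eigenvalues. We then compute the square of the Dirac operator modulo this class.

\subsection{Remainders}

Let $E$ be an auxiliary bundle. A family $(R_k)$ of differential operators on
$L^k\otimes E$ is a \emph{remainder} if it is locally a finite sum
\[
R_k=c_0+\sum_\ell c_\ell\nabla_{X_\ell},
\]
where the vector fields $X_\ell$ and the sections $c_0,c_\ell$ of $\op{End}E$ do
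not depend on $k$. We write $\equiv$ for equality modulo remainders. As $M$ is
compact, a remainder satisfies the $L^2$ estimate
\begin{equation}\label{eq:remainder}
\|R_k\psi\|\leqslant C(\|\nabla\psi\|+\|\psi\|)
\end{equation}
with $C$ independent of $k$.

For a complex vector field $X$ and a section $c$ of $\op{End}E$, both
$[\nabla_X,c]$ and $(\nabla_X)^*+\nabla_{\con X}$ are sections of $\op{End}E$
independent of $k$. So to compute a product of two remainders modulo $\equiv$,
we may drop their zeroth-order terms and move all coefficients to the left.
Moreover, by the definition of curvature,
\begin{equation}\label{eq:curv}
[\nabla_X,\nabla_Y]\equiv\tfrac ki\,\om(X,Y).
\end{equation}

\begin{lemme}\label{lem:minmax}
Let $Q_k=k^{-1}\Delta_k^E+U$, with $U$ a Hermitian section of $\op{End}E$. Let
$P_k$ be formally self-adjoint operators such that $kP_k\equiv kQ_k$. For any
$\mu\in\R$ and $\delta>0$, we have for large $k$
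\[
N(Q_k,\mu-\delta)\leqslant N(P_k,\mu)\leqslant N(Q_k,\mu+\delta).
\]
\end{lemme}

\begin{proof}
Adding the same constant to $U$, $P_k$ and $\mu$, we may assume $U\geqslant1$.
Then $\langle Q_k\psi,\psi\rangle\geqslant\frac1{2k}\|\nabla\psi\|^2+\|\psi\|^2$,
so by \eqref{eq:remainder}
\[
|\langle(P_k-Q_k)\psi,\psi\rangle|
\leqslant Ck^{-1}(\|\nabla\psi\|+\|\psi\|)\|\psi\|
\leqslant\eta_k\langle Q_k\psi,\psi\rangle
\]
with $\eta_k=3Ck^{-1/2}$. Thus
$(1-\eta_k)Q_k\leqslant P_k\leqslant(1+\eta_k)Q_k$. By the min-max principle,
$N(P,\mu)$ is the largest dimension of a space of smooth sections on which
$\langle(P-\mu)\psi,\psi\rangle$ is negative definite. Hence, once $\eta_k<1$,
\[
N\Bigl(Q_k,\frac\mu{1+\eta_k}\Bigr)\leqslant N(P_k,\mu)\leqslant
N\Bigl(Q_k,\frac\mu{1-\eta_k}\Bigr).
\]
The result follows because $\eta_k\to0$.
\end{proof}

\subsection{Even and odd spectra}

Fix a connection on $G$. Given an auxiliary bundle $A$, we obtain auxiliary
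bundles
\[
A_q=A\otimes\Lambda^qG,\qquad E=\bigoplus_{q=0}^nA_q=E^+\oplus E^-,
\]
where $E^+$ and $E^-$ collect the even and the odd degrees. Note that $A_0=A$
and that the connection of $E$ preserves the degree. If an operator $P$ on
$L^k\otimes E$ preserves the parity, $P^\pm$ denotes its restriction to
$L^k\otimes E^\pm$.

Let $(u_a)$ be a local frame of $T^{1,0}M$ with $g(u_a,\con u_b)=\delta_{ab}$,
and $(\theta_a)$ the frame of $G$ dual to $(\con u_a)$. Abbreviate
$\nabla_a=\nabla_{u_a}$ and $\nabla_{\con a}=\nabla_{\con u_a}$. Let $\ep_a$ be
the exterior product by $\theta_a$ and $\iota_a$ its adjoint. The $\ep_a$
anticommute, so do the $\iota_a$, and $\iota_a\ep_b+\ep_b\iota_a=\delta_{ab}$.
The operator $\sum\ep_a\iota_a$ is multiplication by $q$ on $A_q$. On
$\Ci(M,L^k\otimes E)$, define
\[
\con\partial_k=\sum_a\ep_a\nabla_{\con a},\qquad
D_k=\con\partial_k+\con\partial_k^{\,*}.
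\]
These operators do not depend on the frame, and $D_k$ is formally self-adjoint
and exchanges the parities. Locally,
\begin{equation}\label{eq:D}
D_k=\sum_a(\ep_a\nabla_{\con a}-\iota_a\nabla_a)+c_0
\end{equation}
with $c_0$ a section of $\op{End}E$ independent of $k$. The next lemma is a
rough form of the Lichnerowicz formula.

\begin{lemme}\label{lem:square}
We have $D_k^2\equiv kQ_k$, where
$Q_k=\bigoplus_{q=0}^n\bigl(k^{-1}\Delta_k^{A_q}-\frac n2+q\bigr)$.
\end{lemme}

\begin{proof}
Since $\om(u_a,u_b)=0$ and $\om(u_a,\con u_b)=i\delta_{ab}$, Equation
\eqref{eq:curv} gives
\[
[\nabla_a,\nabla_b]\equiv0,\qquad[\nabla_{\con a},\nabla_{\con b}]\equiv0,\qquad
[\nabla_a,\nabla_{\con b}]\equiv k\delta_{ab}.
\]
Square \eqref{eq:D}. By the first two relations and anticommutation, the sums
$\sum\ep_a\ep_b\nabla_{\con a}\nabla_{\con b}$ and
$\sum\iota_a\iota_b\nabla_a\nabla_b$ are remainders. By the third,
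\[
D_k^2\equiv-\sum_{a,b}\bigl(\iota_a\ep_b\nabla_a\nabla_{\con b}
+\ep_b\iota_a\nabla_{\con b}\nabla_a\bigr)
\equiv-\sum_a\nabla_a\nabla_{\con a}+k\sum_a\ep_a\iota_a.
\]
The frame $(u_a,\con u_a)$ of $TM\otimes\C$ being orthonormal, we also have
\[
\Delta_k^E\equiv-\frac12\sum_a(\nabla_a\nabla_{\con a}+\nabla_{\con a}\nabla_a)
\equiv-\sum_a\nabla_a\nabla_{\con a}+\frac{kn}2.
\]
Comparing the two formulas proves the lemma, since
$\Delta_k^E=\bigoplus_q\Delta_k^{A_q}$.
\end{proof}

By \eqref{eq:D}, $\sqrt2D_k$ has the principal symbol of the spin-c Dirac
operator of $(M,j)$ twisted by $L^k\otimes A$. So it is elliptic, and the
Atiyah-Singer theorem \cite{AtSi}, \cite[Appendix D]{LaMi} states that for every
$k$
\begin{equation}\label{eq:index}
\dim\ker D_k|_{L^k\otimes E^+}-\dim\ker D_k|_{L^k\otimes E^-}=\RR_k(A).
\end{equation}

The counting functions of $Q_k^+$ and $Q_k^-$ are
\[
N_k^+(\la)=\sum_{q\text{ even}}N_k(A_q,\la-q),\qquad
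N_k^-(\la)=\sum_{q\text{ odd}}N_k(A_q,\la-q).
\]
Let $1_{\la>0}$ be $1$ if $\la>0$ and $0$ otherwise.

\begin{prop}\label{prop:recursion}
Let $\la\in\R$ and $0<\delta<|\la|$. For large $k$,
\[
N_k^-(\la-2\delta)\leqslant N_k^+(\la)-1_{\la>0}\RR_k(A)\leqslant
N_k^-(\la+2\delta).
\]
\end{prop}

\begin{proof}
Let $P_k=k^{-1}D_k^2$, a non-negative operator preserving the parity. For $t>0$,
$D_k$ maps $\ker(P_k^+-t)$ isomorphically onto $\ker(P_k^--t)$, with inverse
$(kt)^{-1}D_k$. Together with \eqref{eq:index}, this gives for every real $\mu$
\begin{equation}\label{eq:susy}
N(P_k^+,\mu)-N(P_k^-,\mu)=1_{\mu>0}\RR_k(A).
\end{equation}
By Lemma~\ref{lem:square}, we may apply Lemma~\ref{lem:minmax} to
$(P_k^+,Q_k^+)$ and to $(P_k^-,Q_k^-)$. Put $\chi_k=1_{\la>0}\RR_k(A)$. As
$\la\pm\delta$ have the sign of $\la$, we get for large $k$
\begin{align*}
N_k^+(\la)&\leqslant N(P_k^+,\la+\delta)=\chi_k+N(P_k^-,\la+\delta)
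\leqslant\chi_k+N_k^-(\la+2\delta),\\
N_k^+(\la)&\geqslant N(P_k^+,\la-\delta)=\chi_k+N(P_k^-,\la-\delta)
\geqslant\chi_k+N_k^-(\la-2\delta).\qedhere
\end{align*}
\end{proof}

\subsection{Comparison with earlier works}\label{sec:comparison}

The pairing of eigenspaces behind \eqref{eq:susy} is that of McKean-Singer
\cite{McSi}. Ma and Marinescu \cite{MaMa02} combined it with the Lichnerowicz
formula and the min-max principle to count the lowest level, and they already
used $A\otimes\Lambda G$ as a new auxiliary bundle. They work below the odd
spectrum, where $N_k^-$ vanishes.

Passing from one level to the next by twisting is classical on surfaces of
constant curvature, where it is exact: see \cite{IeLi}, \cite{Te} and the
appendix of \cite{Ch1}. Kubota, Ludewig and Thiang \cite{KLT} give an abstract
version of this two-term recursion and apply it to non-compact surfaces. What we
add is that an approximate recursion with $n+1$ terms holds in any dimension,
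with no assumption of curvature or integrability, and that it determines the
dimensions exactly. It is solved by the classical Koszul relation between
exterior and symmetric powers. Koszul complexes also occur, for a different
purpose, in Savale's normal form for magnetic Dirac operators \cite{Sa}.

The proof in \cite{Ch1}, \cite{Ch2} also ends with \eqref{eq:index}. To get
there, it needs a resolvent construction for the gaps, a composition theorem for
kernel expansions, such expansions for the Landau and Dirac projectors, a
vanishing theorem, and an equivalence between projectors. Lemmas
\ref{lem:minmax} and \ref{lem:square} and the induction below replace all of
these.

\section{Induction on the energy}\label{sec:induction}

We check that $\nu_k$ satisfies the recursion suggested by
Proposition~\ref{prop:recursion}, and then identify it with $N_k$.

\subsection{The Koszul relation}

\begin{lemme}\label{lem:koszul}
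For any $A$, $k$ and $\la\in\R$,
\[
\sum_{q=0}^n(-1)^q\nu_k(A_q,\la-q)=1_{\la>0}\RR_k(A).
\]
\end{lemme}

\begin{proof}
If $x_1,\dots,x_n$ are the Chern roots of $G$, then as formal series in $t$
\[
\sum_q(-t)^q\op{ch}(\Lambda^qG)=\prod_a(1-te^{x_a}),\qquad
\sum_pt^p\op{ch}(\Sym^pG)=\prod_a(1-te^{x_a})^{-1}.
\]
Their product is $1$. So
$\sum_{p+q=m}(-1)^q\RR_k(A\otimes\Lambda^qG\otimes\Sym^pG)$ equals $\RR_k(A)$
for $m=0$ and vanishes for $m\geqslant1$. Now sum over the $m\in\N$ with
$m<\la$.
\end{proof}

\subsection{Proofs of Theorems \ref{theo:dim} and \ref{theo:count}}

\begin{proof}[Proof of Theorem \ref{theo:count}]
We show by induction on the integer $r\geqslant-n$ that the theorem holds for
all auxiliary bundles and all non-integer $\la<r$. For $r=-n$, both $N_k(A,\la)$
and $\nu_k(A,\la)$ vanish, the former because $\Delta_k^A\geqslant0$.

Assume the statement for $r$. Fix $A$ and $\la\in\,]r,r+1[$, and choose
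$\delta>0$ with $[\la-2\delta,\la+2\delta]\subset\,]r,r+1[$; in particular
$\delta<|\la|$. If $1\leqslant q\leqslant n$ and
$\mu\in\{\la-2\delta,\la,\la+2\delta\}$, then $\mu-q$ is a non-integer smaller
than $r$. The induction hypothesis, applied in these $3n$ cases, gives for large
$k$
\begin{equation}\label{eq:hyp}
N_k(A_q,\mu-q)=\nu_k(A_q,\mu-q)=\nu_k(A_q,\la-q).
\end{equation}
Only degrees $q\geqslant1$ enter $N_k^-$, so $N_k^-(\la\pm2\delta)=N_k^-(\la)$.
The two bounds of Proposition~\ref{prop:recursion} therefore coincide, and
\[
\sum_{q=0}^n(-1)^qN_k(A_q,\la-q)=1_{\la>0}\RR_k(A)
=\sum_{q=0}^n(-1)^q\nu_k(A_q,\la-q),
\]
the second equality being Lemma~\ref{lem:koszul}. By \eqref{eq:hyp}, the terms
with $q\geqslant1$ are the same on both sides. What remains is
$N_k(A,\la)=\nu_k(A,\la)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:dim}]
Apply Theorem~\ref{theo:count} at the four points $m\pm\frac14$, $m\pm\frac34$.
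For large $k$, the operator $k^{-1}\Delta_k^A-\frac n2$ has exactly
$\RR_k(A\otimes\Sym^mG)$ eigenvalues in $[m-\frac14,m+\frac14[$ and no other in
$[m-\frac34,m+\frac34[$. When $m=0$, we also get that it has none below
$-\frac14$. These eigenvalues are thus exactly those lying in $I_m-\frac n2$.
\end{proof}

\section{Variable magnetic intensity}\label{sec:variable}

The proof of Theorem~\ref{theo:dim} is complete. In this section we allow an
arbitrary metric and a matrix potential, as in \cite{Ch2}.

\subsection{Statement}

Let $g$ be any Riemannian metric; the volume form is still $\om^n/n!$. Define
$j_B$ by $\om(X,Y)=g(j_BX,Y)$. Then $j=|j_B|^{-1}j_B$ is an almost complex
structure, orthogonal for $g$ and compatible with $\om$. The transpose of
$|j_B|$ is a positive endomorphism $\beta$ of $G$. Let $\tau\in\Ci(M)$ be half
its trace. We extend $\beta$ as a derivation to $\Lambda G$ and to $\Sym G$.

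Let $A$ be an auxiliary bundle and $V$ a Hermitian section of $\op{End}A$. Let
$\Sigma(A,V)$ be the union over $x\in M$ of the spectra of $V+\beta$ on
$A_x\otimes\Sym G_x$. Below any given bound only finitely many symmetric powers
contribute, so this set is closed. For $\la\notin\Sigma(A,V)$, the eigenspaces
with eigenvalue $<\la$ add up to a smooth bundle $F(A,V,\la)$ of finite rank.
Set
\[
N_k(A,V,\la)=N(k^{-1}\Delta_k^A-\tau+V,\la).
\]

\begin{theo}[Charles]\label{theo:variable}
If $\la\notin\Sigma(A,V)$, then $N_k(A,V,\la)=\RR_k(F(A,V,\la))$ for all large
$k$.
\end{theo}

Replacing $V$ by $V+\tau$ and subtracting the counts at two values of $\la$
gives \cite[Theorem 1.1]{Ch2}.

\subsection{Proof of Theorem \ref{theo:variable}}

Equip $A_q$ with the potential $V_q=V+\beta$. The eigenvalues of $\beta$ on
$\Lambda^qG_x$ are sums of eigenvalues on $G_x$, so
$\Sigma(A_q,V_q)\subset\Sigma(A,V)$. The eigenvalues of $V$ belong to
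$\Sigma(A,V)$, so $A$ is the orthogonal sum of two smooth spectral subbundles
$A'$ and $A''$, on which $V<\la$ and $V>\la$ respectively.

\subsubsection*{Koszul relation}

The Koszul complex
\[
0\to A_n\otimes\Sym G\to\dots\to A_0\otimes\Sym G\to A\to0
\]
has differential $\sum\iota_a\otimes\theta_a$, and its last map takes the
constant term. On each fiber it is exact and $\op{GL}(G_x)$-equivariant, and its
maps act as the identity on the factor $A_x$. They therefore intertwine the
endomorphisms $V_q+\beta$ of $A_q\otimes\Sym G$ and the endomorphism $V$ of $A$.
The part with eigenvalues $<\la$ is then an exact sequence of vector bundles,
whence
\begin{equation}\label{eq:koszul2}
\sum_q(-1)^q\RR_k(F(A_q,V_q,\la))=\RR_k(A').
\end{equation}

\subsubsection*{Even and odd spectra}

In the proof of Lemma~\ref{lem:square}, the third commutation relation becomes
$[\nabla_a,\nabla_{\con b}]\equiv kB_{ab}$ with
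$B_{ab}=\frac1i\om(u_a,\con u_b)$. Since $\sum B_{ab}\ep_b\iota_a=\beta$ and
$\sum B_{aa}=2\tau$, the same computation gives
\[
D_k^2+kV\equiv kQ_k,\qquad
Q_k=\bigoplus_q\bigl(k^{-1}\Delta_k^{A_q}-\tau+V_q\bigr).
\]
Write $N_k^\pm=N(Q_k^\pm,\cdot)$. We claim that if $\delta>0$ and
$[\la-2\delta,\la+2\delta]$ does not meet $\Sigma(A,V)$, then for large $k$
\begin{equation}\label{eq:recursion2}
N_k^-(\la-2\delta)\leqslant N_k^+(\la)-\RR_k(A')\leqslant N_k^-(\la+2\delta).
\end{equation}
By the last two lines of the proof of Proposition~\ref{prop:recursion}, it is
enough to find, for each of the two values $\mu=\la\pm\delta$, formally
self-adjoint operators $P_k$ preserving the parity and such that
\begin{equation}\label{eq:wanted}
kP_k\equiv kQ_k,\qquad N(P_k^+,\mu)-N(P_k^-,\mu)=\RR_k(A').
\end{equation}

We use a substitution of Birman-Schwinger type. Let $T=|V-\mu|^{-1/4}$, and let
$s$ be $-1$ on $A'$ and $1$ on $A''$, so that $V-\mu=sT^{-4}$. Define $D_k'$ in
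the same way as $D_k$, from a connection of $A$ preserving $A'$ and $A''$. Set
\[
\widetilde D_k=TD_k'T,\qquad
P_k=\mu+T^{-2}\bigl(k^{-1}\widetilde D_k^2+s\bigr)T^{-2}.
\]
Then $kP_k=(T^{-1}D_k'T)(TD_k'T^{-1})+kV$. As $T$ commutes with the $\ep_a$ and
$\iota_a$, each of the two factors differs from $D_k$ by a section of
$\op{End}E$ independent of $k$. This proves the first half of \eqref{eq:wanted}.

By the min-max principle and the change of variable $\psi\mapsto T^{-2}\psi$,
$N(P_k^\pm,\mu)$ is the number of negative eigenvalues of
$(k^{-1}\widetilde D_k^2+s)^\pm$. This operator preserves the splitting
$A'\oplus A''$ and is positive on the second summand. So we are counting the
eigenvalues smaller than $1$ of $(k^{-1}\widetilde D_k^2)^\pm$ on
$L^k\otimes A'\otimes\Lambda G$. On this bundle $\widetilde D_k$ is odd,
formally self-adjoint and elliptic, and it has index $\RR_k(A')$ because $T$ is
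invertible. The pairing used for \eqref{eq:susy} gives the second half of
\eqref{eq:wanted}.

\subsubsection*{Induction}

Let $b>0$ be the least eigenvalue of $\beta|_G$ over $M$, and $v(V)$ the least
eigenvalue of $V-\tau$ over $M$. We prove by induction on $r\in\N$ that the
theorem holds for all $(A,V,\la)$ with $\la<v(V)+rb$. For $r=0$ both sides
vanish.

Assume the statement for $r$, and let $\la\notin\Sigma(A,V)$ be smaller than
$v(V)+(r+1)b$. Choose $\delta>0$ such that every point of
$[\la-2\delta,\la+2\delta]$ has these two properties. For $q\geqslant1$ we have
$v(V_q)\geqslant v(V)+b$. So for $\mu\in\{\la-2\delta,\la,\la+2\delta\}$ and
large $k$,
\[
N_k(A_q,V_q,\mu)=\RR_k(F(A_q,V_q,\mu))=\RR_k(F(A_q,V_q,\la)).
\]
The two bounds in \eqref{eq:recursion2} thus coincide, and
$\sum_q(-1)^qN_k(A_q,V_q,\la)=\RR_k(A')$. Subtracting \eqref{eq:koszul2} leaves
$N_k(A,V,\la)=\RR_k(F(A,V,\la))$. \qed

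\end{document}
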